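\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

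\begin{document}

\title[V-filtrations and transversal sections]{V-filtrations and Transversal Sections without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the restriction theorem for V-filtrations of Dimca, Maisonobe, Saito and Torrelli from regular holonomic modules to all specializable $\D$-modules. For any holonomic module and any transversal hypersurface we give a necessary and sufficient condition for its conclusion, and in the regular case we prove its converse in every codimension. As an application, a meromorphic connection whose irregularity complex is locally constant along a smooth divisor has a constant Newton polygon.
\end{abstract}

\maketitle

\section{Introduction}

Let $H:t=0$ be a smooth hypersurface in a complex manifold $X$ of dimension $n$, and let $i_T:T\to X$ be a closed submanifold transversal to $H$. The vanishing cycles of a constructible complex can be computed on $T$ as soon as $T$ is transversal to an adapted Whitney stratification. The counterpart for the Kashiwara--Malgrange filtration $V$ is due to Dimca, Maisonobe, Saito and Torrelli, see \cite{DMST}, Theorem 1.1. If $M$ is a \emph{regular holonomic} $\D_X$-module and $T$ is non-characteristic for $M$ and $M(*H)$, then for all $\alpha\in\C$
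$$\text{(i)}\ \ i_T^*(V^\alpha M)=V^\alpha i_T^*M,\qquad\qquad \text{(ii)}\ \ i_T^*(Gr_V^\alpha M)=Gr_V^\alpha i_T^*M.$$
Property (i) means that $i_T^*V^\alpha M\to i_T^*M$ is injective with the indicated image, and it implies (ii). The results of \cite{DMST} on multiplier ideals and on the spectrum rest on this theorem. Its proof uses regularity in an essential way: the key Lemma 3.2 of \cite{DMST} already fails for $e^{(1+z)/t}$ and $T:z=0$.

Our first result assumes only that the V-filtration exists.

\begin{thm}\label{thm1}
Let $M$ be a coherent $\D_X$-module which is specializable along $H$, for instance an arbitrary holonomic module. If $T$ is non-characteristic for $M$ and $M(*H)$, then $i_T^*M$ is specializable along $T\cap H$, and {\rm (i)} and {\rm (ii)} hold. In particular $i_T^*$ commutes with $\psi_t$ and $\phi_t$ on $M$.
\end{thm}

The main ingredient is Theorem \ref{thmlog}, which computes the characteristic variety of $M(*H)$ from the logarithmic characteristic variety of a lattice. For regular holonomic modules both varieties are known from Ginsburg's work, see \cite{Gin}, \cite{BMM}, \cite{WZ}. For clean connections the logarithmic one was computed by Xiao \cite{X}.

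Next we determine exactly when (i) holds for a hypersurface $T$. No regularity or non-characteristic assumption is made.

\begin{thm}\label{thm2}
Let $M$ be holonomic and let $T:z=0$ be a smooth hypersurface transversal to $H$. At any point of $T\cap H$ the following are equivalent.
\begin{itemize}
\item[(a)] The V-filtration of $M$ along $H$ commutes with $i_T^*$, i.e.\ {\rm (i)} holds for all $\alpha$.
\item[(b)] The V-filtration of $M$ along $T$ commutes with $i_H^*$.
\item[(c)] The module $M(*(H\cup T))$ is without slopes (Definition \ref{defws}).
\end{itemize}
If $\phi_zM=0$, for instance if $T$ is non-characteristic for $M$, they are also equivalent to
\begin{itemize}
\item[(d)] $\phi_z(M(*H))=0$.
\end{itemize}
\end{thm}

Modules without slopes were studied by Maisonobe \cite{Ma1}, following Sabbah \cite{Sa2}, and the implication from (c) to (a) is in the spirit of that work. The point of Theorem \ref{thm2} is the reverse implication. Condition (d) is strictly weaker than asking that $T$ be non-characteristic for $M(*H)$, see Example \ref{ex1}. For regular modules, on the other hand, the hypothesis of \cite{DMST} on $M(*H)$ is necessary in every codimension.

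\begin{thm}\label{thm3}
Let $M$ be regular holonomic and let $T$ be transversal to $H$ and non-characteristic for $M$. If $i_T^*\phi_tM\simeq\phi_ti_T^*M$, then $T$ is non-characteristic for $M(*H)$. Hence this last condition is equivalent to {\rm (i)}, and also to {\rm (ii)}.
\end{thm}

For the graph of a function whose restriction to $T$ has an isolated singularity, this is closely related to the theorems of L\^e--Saito \cite{LS} and L\^e--Massey \cite{LeM}. Massey \cite{Ms2} characterizes Thom's $a_f$-condition in general, in terms of the microsupport of the vanishing cycles. The hypothesis above concerns only their underived restriction to $T$.

Theorem \ref{thm1} extends to Laurent's filtrations, which interpolate between the order filtration and $V$, see Theorem \ref{thm4}. Laurent and Mebkhout \cite{LM2} studied Newton polygons of inverse images under hypotheses on the microcharacteristic varieties; we need only the ordinary ones. This has the following consequence.

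\begin{cor}\label{cor1}
Let $E$ be a flat meromorphic connection with poles along $H$, with $H$ connected. Assume that the irregularity complex $Sol(E)|_H$ has locally constant cohomology. Then the restrictions of $E$ to all germs of smooth curves transversal to $H$, at all points of $H$, have the same Newton polygon.
\end{cor}

In general these polygons are only semicontinuous, see Andr\'e \cite{An}. For algebraic connections, Teyssier \cite{Te} obtains a good formal structure when the hypothesis holds for both $E$ and $End(E)$.

At the end of the paper we answer in the negative the two questions on stratifications left open in \cite{DMST}.

\section{Basic facts on $\D$-modules}

All the statements are local, and we usually work with stalks at a point $a\in H$ without changing notation. We fix coordinates $(x,t)$, where $x=(x_1,\dots,x_{n-1})$, with dual coordinates $(\xi,\tau)$. When $T$ is a hypersurface, its equation is $z=x_{n-1}$. We then put $\zeta=\xi_{n-1}$ and $M_T=M/zM$, and we write $\D'\subset\D_X$ for the ring of operators not involving $\partial_z$.

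\subsection{V-filtrations}\label{sV}
We refer to \cite{MM} and use the indexing of \cite{DMST}, with the lexicographic order on $\C$. Put $\theta=t\partial_t$ and
$$A=V^0\D_X=\OO_X\langle\partial_x,\theta\rangle .$$
A coherent module $M$ is specializable along $H$ if it has a discrete, exhaustive, decreasing filtration by coherent $A$-modules $V^\alpha M$ with the following properties: $V^k\D_X\cdot V^\alpha\subset V^{\alpha+k}$; $tV^\alpha=V^{\alpha+1}$ for $\alpha\gg0$; and $\theta+1-\alpha$ is nilpotent on $Gr_V^\alpha M$. This filtration is unique, and the functors $V^\alpha$ are exact. Holonomic modules are specializable, with holonomic $Gr_V^\alpha M$.

The module $M$ is generated by $V^0M$, and $t:V^\alpha\to V^{\alpha+1}$ is bijective for $\alpha>0$. The localization $M(*H)$ is coherent and specializable. It has the same $V^\alpha$ as $M$ for $\alpha>0$, and it satisfies $tV^\alpha=V^{\alpha+1}$ for all $\alpha$. The generalized eigenspaces of $\theta$ give an isomorphism of $\D_H$-modules
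\begin{equation}\label{eqsplit}
M/V^\beta M\simeq\textstyle\bigoplus_{\alpha<\beta}Gr_V^\alpha M.
\end{equation}

We set $\psi_tM=\bigoplus_{0<\alpha\le1}Gr_V^\alpha M$ and $\phi_tM=\bigoplus_{0\le\alpha<1}Gr_V^\alpha M$. If $\phi_tM=0$, which happens when $H$ is non-characteristic, then $V$ is the $t$-adic filtration with $V^1M=M$. In general, the kernel and cokernel of $t$ on $M$ are those of $t:Gr^0_VM\to Gr^1_VM$. In the Grothendieck groups of holonomic modules we have
\begin{equation}\label{eqK}
[\bL i_H^*M]=[\psi_tM]-[\phi_tM],\qquad [M(*H)]=[M]+[i_{H+}\bL i_H^*M].
\end{equation}

\subsection{Characteristic varieties}
Let $(B,F)$ be a $\Z$-filtered ring such that $\gr B$ is commutative and the Rees ring $\wt B=\bigoplus F_kB\,\hbar^k$ is noetherian. A filtration on a $B$-module $N$ is good if its Rees module $\wt N$ is finitely generated. The support $CV(N)$ and the cycle $CC(N)$ of $\gr N$ do not depend on the good filtration, and multiplicities are additive in exact sequences.

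Take first $B=\D_X$. If $T$ is non-characteristic for $M$, then $\bL i_T^*M=i_T^*M$ is coherent. Its characteristic variety is obtained by restricting that of $M$ to $T$ and projecting to $T^*T$, and the same holds for cycles in the holonomic case, see \cite{Ka}.

For $B=A$ with the order filtration we have $\gr A=\OO_X[\xi,\eta]$, where $\eta$ is the symbol of $\theta$. We write $CV^{\log}(N)\subset T^*X(\log H)$ for the resulting variety. The natural map between the two cotangent bundles is
$$\iota:T^*X\to T^*X(\log H),\qquad (x,t,\xi,\tau)\mapsto(x,t,\xi,t\tau).$$
Conjugation by $t$ is a filtered automorphism of $A$ which is the identity on $\gr A$. So if $t$ is injective on $N$, the submodule $tN$, filtered by the $tF_kN$, has the same graded module as $N$.

The following lemma is standard.

\begin{lem}\label{lemcut}
Let $c\in F_dB$ be central, with symbol $\sigma\in\gr_dB$, and let $N$ be a finitely generated module on which $c$ is injective. If $\sigma$ vanishes identically on no component of $CV(N)$, then $CV(N/cN)=CV(N)\cap\{\sigma=0\}$. If moreover $CV(N)$ is equidimensional, the same holds for cycles.
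\end{lem}

\begin{proof}
One inclusion is clear. Let $\mathfrak r$ be the generic point of a component of $CV(N)\cap\{\sigma=0\}$, and put $Q=\wt N/c\hbar^d\wt N$. By the snake lemma, the kernel and cokernel of $\hbar$ on $Q$ are those of $\sigma$ on $\gr N$. Let $Q_0$ be the $\hbar$-torsion of $Q$, so that $Q/Q_0$ is a Rees module of $N/cN$. The finitely many nonzero modules $\hbar^jQ_0/\hbar^{j+1}Q_0$ have finite length at $\mathfrak r$. Hence the kernel and cokernel of $\hbar$ on $Q_0$ have the same length there. It follows that the length of $\gr(N/cN)_{\mathfrak r}$ is the length of the cokernel of $\sigma$ on $(\gr N)_{\mathfrak r}$ minus that of its kernel. Since $(\gr N)_{\mathfrak r}$ has dimension one, this is the intersection multiplicity, which is positive, see \cite{Fu}, Lemma A.2.7.
\end{proof}

\subsection{The module $N^\sharp$}\label{ssharp}
Let $M$ be a $\D_X$-module on which $t$ is bijective, and let $N\subset M$ be any $A$-submodule. Put
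$$N^\sharp=\textstyle\bigoplus_{j\ge0}\partial_t^j(Nt^s)\subset M[s]t^s .$$
The sum is direct, as one sees from the degrees in $s$. It is a $\D_X[s]$-submodule, because
\begin{equation}\label{eqs}
s\cdot mt^s=\partial_t(tm\,t^s)-((\theta+1)m)t^s .
\end{equation}

\begin{lem}\label{lemeval}
Let $k\in\Z$. If $\theta-j$ is injective on $N/tN$ for all integers $j\ge k$, then setting $s=-k$ gives an isomorphism $N^\sharp/(s+k)N^\sharp\simeq\D_X\cdot t^{-k}N$.
\end{lem}

\begin{proof}
Replacing $N$ by $t^{-k}N$, we may take $k=0$. Suppose that $\sum_{j\le J}\partial_t^j(m_jt^s)$ is in the kernel, with $J\ge1$. Multiplying $\sum\partial_t^jm_j=0$ by $t^J$ gives $\theta(\theta-1)\cdots(\theta-J+1)m_J\in tN$, so $m_J\in tN$. By \eqref{eqs} we can then lower $J$ modulo $sN^\sharp$. The case $J=0$ and the surjectivity are obvious.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The next result takes the place of regularity. Its proof is a trace computation, inspired by Gabber's proof of involutivity \cite{Ga}: the operators $\theta$ and $\theta+1$ are conjugate under $t$, so $\theta$ cannot have a well defined trace.

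\begin{prop}\label{propkey}
Let $N$ be a finitely generated $A$-module on which $t$ is injective. Then no irreducible component of $CV^{\log}(N)$ is contained in $\{t=\eta=0\}$.
\end{prop}

\begin{proof}
Suppose that a minimal prime $\p$ of the support of $\gr N$ contains $t$ and $\eta$. Let $\ell\ge1$ be the length of $(\gr N)_\p$.

\smallskip
\emph{Step 1: microlocalization.} In $\wt A/\hbar^m\wt A$ every inner derivation is nilpotent. So the elements whose class in $\gr A$ is not in $\p$ form an Ore set, and this set is stable under conjugation by $t$. Let $N_m$ be the corresponding localization of $\wt N/\hbar^m\wt N$; it has length $m\ell$. Put $\wh N=\varprojlim N_m$. By exactness of localization, $\wh N$ is $\hbar$-adically complete and has no $\hbar$-torsion, and $\wh N/\hbar^m\wh N=N_m$. In particular $\wh N/\hbar\wh N=(\gr N)_\p$.

Since $N$ and $tN$ have the same multiplicity at $\p$, we have $\p\notin CV^{\log}(N/tN)$. The $\hbar$-torsion of $\wt N/t\wt N$ is killed by some $\hbar^c$, and the quotient by this torsion is a Rees module of $N/tN$. Hence $\hbar^cN_m\subset tN_m$ for all $m$. The kernel and cokernel of $t$ on $N_m$ have the same length, which is at most $c\ell$. So this kernel is killed by $\hbar^{c\ell}$ for every $m$, and $t$ is injective on $\wh N$. Also $\hbar^c\wh N\subset t\wh N+\hbar^{c+1}\wh N$, and completeness gives
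\begin{equation}\label{eqcomm}
\hbar^c\wh N\subset t\wh N\subset\wh N .
\end{equation}

\emph{Step 2: the trace.} Fix $e\ge\max(\ell,2)$ and adjoin a central element $\ep$ with $\ep^e=\hbar$. Put
$$E_0=\wh N\otimes_{\C[\hbar]}\C[\ep],\qquad W=E_0[\ep^{-1}],\qquad \vartheta=\ep^{e-1}\theta=\ep^{-1}(\hbar\theta).$$
Let $B=\D_H\subset A$ be the ring of operators in $x$ and $\partial_x$. It commutes with $t$ and $\theta$. Put $\q=\p\cap\gr B$ and $R=(\gr B)_\q$. As $\gr B=\gr A/(t,\eta)$, the $R$-module $(\gr N)_\p$ has finite length. The elements of $\wt B$ whose class is not in $\q$ act invertibly on $E_0$.

Call a subgroup $E\subset W$ \emph{admissible} if it is stable under $\wt B$, these inverses, $\ep$ and $\vartheta$, and if $\ep^jE_0\subset E\subset\ep^{-j}E_0$ for some $j$. Since $\eta^e$ kills $(\gr N)_\p$, the operator $\vartheta^e=\hbar^{-1}(\hbar\theta)^e$ preserves $E_0$. Thus $\sum_{j<e}\vartheta^jE_0$ is admissible.

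For admissible $E$, the quotient $\bar E=E/\hbar E$ is a module over the \emph{commutative} ring $R$. It has finite length, since it has a finite filtration by subquotients of $E_0/\ep E_0$. Fix a coefficient field $K$ of the completion of $R$, and put $K_e=K[\ep]/(\ep^e)$. Then $\bar E$ is a finite $K_e$-module. It is free because $\ep$ is injective on $E$, and nonzero because $\bigcap\ep^jE_0=0$. The operator $\vartheta$ acts $K_e$-linearly on it. Let $\tr(E)\in K_e$ be its trace.

\smallskip
\emph{Step 3: $\tr(E)$ does not depend on $E$.} Clearly $\tr(\ep E)=\tr(E)$. Using the chain $E+\ep^jE'$, $j\in\Z$, it is enough to compare admissible $E,E'$ with $\ep E\subset E'\subset E$. The inclusion and the multiplication by $\ep$ induce maps $u:\bar E'\to\bar E$ and $v:\bar E\to\bar E'$. They commute with $\vartheta$, and $uv=\ep$, $vu=\ep$. Since $e\ge2$, the two ranks are equal, and in suitable bases $u$ has the block form $\diag(1,\ep)$. The two relations then give $v=\diag(\ep,U)$ with $\ep U=\ep$, so $U$ is invertible. Let $(\vartheta_{ij})$ and $(\vartheta'_{ij})$ be the block matrices of $\vartheta$ on $\bar E$ and $\bar E'$. Commutation with $u$ gives $\vartheta_{11}=\vartheta'_{11}$, and commutation with $v$ gives $U\vartheta_{22}=\vartheta'_{22}U$. So the traces agree.

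\smallskip
Finally, let $E$ be admissible and let $r>0$ be the rank of $\bar E$. We have $\vartheta t=t(\vartheta+\ep^{e-1})$. Together with \eqref{eqcomm}, this shows that $tE$ is admissible. The bijection $t:E\to tE$ commutes with $\wt B$ and $\ep$, so $\tr(tE)=\tr(E)+r\ep^{e-1}$. This contradicts Step 3.
\end{proof}

\begin{thm}\label{thmlog}
If $M$ is specializable along $H$, then
$$CV(M)\cup CV(M(*H))=\iota^{-1}CV^{\log}(V^0M),$$
and $CV^{\log}(V^\alpha M)\subset CV^{\log}(V^0M)$ for all $\alpha$.
\end{thm}

\begin{proof}
Assume first that $M=M(*H)$, and let $F$ be a good filtration of $N=V^0M$. Filter $\D_X[s]$ by the order, with $s$ of order one, and put
$$F_kN^\sharp=\textstyle\bigoplus_j\partial_t^j(F_{k-j}N\,t^s).$$
Then $\gr N^\sharp=(\gr N)[\tau]$, and by \eqref{eqs} the element $s$ acts on it as $t\tau-\eta$. So this filtration is good, and in the coordinates $(x,t,\xi,\eta,\tau)$ we have $CV(N^\sharp)=CV^{\log}(N)\times\C$. By Proposition \ref{propkey}, $t\tau-\eta$ vanishes identically on no component of this variety. Lemma \ref{lemcut} gives $CV(N^\sharp/sN^\sharp)=\iota^{-1}CV^{\log}(N)$. The eigenvalues of $\theta$ on $N/tN=V^0/V^1$ are $<0$, so $N^\sharp/sN^\sharp=M$ by Lemma \ref{lemeval}. Moreover, any $A$-module lying between two of the $t^jN$, such as $V^\alpha M$, has the same logarithmic characteristic variety as $N$.

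Assume next that $M$ is supported on $H$. Then $M=\bigoplus\partial_t^jN_0$, where $N_0=V^0M$ is a coherent $\D_H$-module. Each $V^\alpha M$ is a finite extension of copies of $N_0$ on which $t$ acts by zero and $\theta$ by a constant. Such a copy has logarithmic characteristic variety $CV(N_0)\subset T^*H=\{t=\eta=0\}$, whose inverse image by $\iota$ is $CV(M)$.

In general, let $M_0$ be the $t$-torsion of $M$. Then $CV(M)\cup CV(M(*H))=CV(M_0)\cup CV(M(*H))$, and $V^\alpha M/V^\alpha M_0$ lies between two of the $t^jV^0(M(*H))$. So the two cases above give the result.
\end{proof}

\begin{lem}\label{lemmonic}
Under the assumptions of Theorem \ref{thm1}, let $T:z=0$ be a hypersurface and $a\in T\cap H$. Then every $m\in M_a$ is killed by an operator
$$P=\partial_z^k+P_1\partial_z^{k-1}+\dots+P_k,\qquad P_i\in F_iA\cap\D'.$$
\end{lem}

\begin{proof}
By Theorem \ref{thmlog}, the point $\iota(a,dz)$ is not in $CV^{\log}(Am)$. So $m$ is killed by some $P\in A$ whose symbol does not vanish at this point. If $k$ is the order of $P$, the coefficient of $\partial_z^k$ is a unit, and we divide by it.
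\end{proof}

We can now finish the proof of Theorem \ref{thm1} as in \cite{DMST}, Section 3. A smooth hypersurface containing $T$ satisfies the hypotheses near $T$, and inside it $T$ satisfies them for the restricted module. So by induction we may assume that $T:z=0$.

If a section of an $A$-module is killed by $z$ and by an operator $P$ as in Lemma \ref{lemmonic}, it is killed by the $k$-fold commutator of $P$ with $z$, which is $k!$. Hence $z$ is injective on every $A$-subquotient of $M$. Applying this to $M/V^\alpha M$ shows that $U^\alpha=V^\alpha M/zV^\alpha M$ embeds in $M_T$. Division by the operators $P$ attached to a set of generators shows that $V^\alpha M$ is locally finitely generated over $A\cap\D'$. So $U^\alpha$ is coherent over $V^0\D_T$. The other properties in \ref{sV} pass from $V$ to $U$. Thus $M_T$ is specializable and $U$ is its V-filtration. This is (i), and (ii) follows. \qed

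\section{Proof of Theorem \ref{thm2}}

Here $M$ is holonomic and $T:z=0$. We work at a point of $T\cap H$, and $V$ still denotes the filtration along $H$. Put
$$\M=M(*(H\cup T)),\qquad \theta_1=t\partial_t,\qquad\theta_2=z\partial_z .$$
Let $A_2$ be the ring generated by $\OO_X$, $\partial_{x_1},\dots,\partial_{x_{n-2}}$, $\theta_1$ and $\theta_2$. A \emph{lattice} is a finitely generated $A_2$-submodule $N\subset\M$ with $N[1/tz]=\M$.

\begin{definition}\label{defws}
The module $\M$ is \emph{without slopes} if there are a lattice $N$ and nonzero polynomials $b_1,b_2$ in one variable such that $b_1(\theta_1)N\subset tN$ and $b_2(\theta_2)N\subset zN$. Compare \cite{Ma1}.
\end{definition}

For any lattice $N$, the $A$-module $N[1/z]$ lies between two of the modules $(t^jV^0\M)[1/z]$. By this and the symmetric statement, there is always a nonzero polynomial $b$ with
\begin{equation}\label{eqb}
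b(\theta_1)N[1/z]\subset tN[1/z],\qquad b(\theta_2)N[1/t]\subset zN[1/t].
\end{equation}

\begin{lem}\label{lema}
The image of $V^\alpha M$ in $M_T$ always contains $V^\alpha M_T$. Given a lattice $N$, condition {\rm (a)} is equivalent to each of the following:
\begin{itemize}
\item[(a$'$)] $z$ is bijective on $V^\alpha(M(*T))$ for all $\alpha$;
\item[(a$''$)] $N[1/z]$ is finitely generated over $A$.
\end{itemize}
\end{lem}

\begin{proof}
For a holonomic $\D_T$-module $K$ we have $V^\alpha i_{T+}K=\bigoplus\partial_z^jV^\alpha K$. On this module $z$ is surjective, with kernel $V^\alpha K$. So dividing $M$ by its $z$-torsion changes neither $M_T$ nor $i_T^*V^\alpha M$, and we may assume that $z$ is injective on $M$. Apply $V^\alpha$ to $0\to M\to M(*T)\to i_{T+}M_T\to0$. The snake lemma for $z$ gives
$$0\to V^\alpha M_T\to i_T^*V^\alpha M\to i_T^*V^\alpha(M(*T))\to0 .$$
The composite of the first map with $i_T^*V^\alpha M\to M_T$ is the inclusion. This proves the first assertion and the equivalence of (a) and (a$'$).

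By \eqref{eqsplit} and the bijections $t:V^\alpha\to V^{\alpha+1}$ for $\alpha>0$, it is enough to check (a$'$) for $\alpha=1$. So (a$'$) says that $zV^1\M=V^1\M$. If this holds, then $N[1/z]\subset t^{-j}V^1\M$ for some $j$, and (a$''$) follows since $A$ is noetherian. Conversely, (a$''$) implies that all the $(V^\alpha\M)[1/z]$ are finitely generated over $A$. They then satisfy the conditions of \ref{sV}, so they are equal to the $V^\alpha\M$.
\end{proof}

\subsection{Proof that (c) implies (a)}
Put $N_k=A\cdot z^{-k}N$, so that $N[1/z]=\bigcup N_k$. The module $z^{-k-1}N$ is stable under $\theta_2$. It is sent into $N_k$ both by $b_2(\theta_2+k+1)$ and by $\theta_2+1=\partial_zz$. Hence $b_2(k)z^{-k-1}N\subset N_k$. So $N_{k+1}=N_k$ for $k\gg0$, which is (a$''$).

\subsection{Proof that (a) implies (c)}
Let $N$ be any lattice and define $N_k$ as above. The construction of \ref{ssharp} in the variable $z$ gives a finitely generated $A[s_2]$-module $N^\sharp=\bigoplus\partial_z^j(Nz^{s_2})$. Put $Q=N^\sharp/tN^\sharp$. We shall use several times that $s_2+k$ is injective for $k\gg0$ on any noetherian module over a ring in which $s_2$ is central. Indeed, the sum of the eigenspaces of $s_2$ is direct.

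We claim that the surjection $N^\sharp/(s_2+k)N^\sharp\to N_k$ is bijective for $k\gg0$. By \eqref{eqb} and Lemma \ref{lemeval}, applied to $N[1/t]$ along $T$, its kernel is $t$-torsion. But $N^\sharp/(s_2+k)N^\sharp$ has no $t$-torsion once $s_2+k$ is injective on $Q$. This proves the claim.

By (a$''$) we get $Q/(s_2+k)Q=N[1/z]/tN[1/z]$ for $k\gg0$, and by \eqref{eqb} this module is killed by $b(\theta_1)$. As $\theta_1$ is central in $A/tA$, the image $Q'=b(\theta_1)Q$ is a submodule. It is contained in $(s_2+k)Q$. Since $s_2+k$ is injective on $Q/Q'$ for large $k$, we obtain
\begin{equation}\label{eqdiv}
Q'=(s_2+k)Q'\qquad(k\gg0).
\end{equation}

Now apply \ref{ssharp} in the variable $t$ as well. We get $N^{\sharp\sharp}=\D_X[s_1,s_2]Nt^{s_1}z^{s_2}$. Put
$$G_1=N^{\sharp\sharp}/(tN)^{\sharp\sharp},\qquad G_2=N^{\sharp\sharp}/(zN)^{\sharp\sharp},\qquad G=N^{\sharp\sharp}/(tzN)^{\sharp\sharp}.$$
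By \eqref{eqs}, $G_1=i_{H+}Q$, with $s_1$ acting through $-\theta_1-1$ on $Q=\bigoplus\partial_z^j(N/tN)$. The same holds symmetrically for $G_2$. So we have to show that $G_i$ is killed by a nonzero polynomial in $s_i$, for $i=1,2$.

We use the following result of Maisonobe, see \cite{Ma2}, R\'esultats 1, 2 and Propositions 8, 9 of the arXiv version. Filter $\D_X[s_1,s_2]$ by the order, with $s_1,s_2$ of order zero. For any subquotient $K$ of $G$, the variety $CV(K)$ is a finite union of products $\Lambda_j\times S_j$, with $\Lambda_j$ conic Lagrangian and $S_j\subset\C^2$ algebraic of dimension at most one. Moreover, $Z(K)=\bigcup S_j$ is the zero set of the annihilator of $K$ in $\C[s_1,s_2]$.

Take $K=i_{H+}Q'\subset G_1$. For $k\gg0$ the element $s_2+k$ is injective on $\gr K$, and hence bijective on it by \eqref{eqdiv}. So $Z(K)$ misses the lines $s_2=-k$ for $k\gg0$, and $s_2$ is constant on every irreducible curve in $Z(K)$. On the other hand, $G_1/K$ is killed by $b(-s_1-1)$. Thus every irreducible curve in $Z(G_1)$ is a vertical line ($s_1$ constant) or a horizontal line ($s_2$ constant).

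We finish with a translation argument of the kind used in \cite{Ma2}. For a subquotient $K$ of $G$, let $\dv K$ be the divisor on $\C^2$ in which a curve $C$ has as coefficient the sum of the multiplicities of $K$ along the components $\Lambda\times C$. This divisor is additive in $K$. The substitution $s_1\mapsto s_1+1$ identifies $G_2$ with $(tN)^{\sharp\sharp}/(tzN)^{\sharp\sharp}$, and symmetrically for $G_1$. Computing $\dv G$ in two ways therefore gives
$$(1-\sigma_2)\dv G_1=(1-\sigma_1)\dv G_2,$$
where $\sigma_i$ is a unit translation along the $s_i$-axis. No horizontal line occurs on the right. So the horizontal part of $\dv G_1$ is invariant under $\sigma_2$, hence zero. Thus $\dv G_1$ is vertical and the left side vanishes. Then $\dv G_2$ is invariant under $\sigma_1$, hence horizontal. Consequently $s_i$ takes finitely many values on $Z(G_i)$, and (c) follows from the Nullstellensatz.

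\subsection{End of the proof}
Condition (c) is symmetric in $H$ and $T$, so it is also equivalent to (b). By Lemma \ref{lema}, condition (b) says that $t$ is bijective on each step of the V-filtration of $M(*H)$ along $T$. Under (d) this filtration is $z$-adic, so (b) holds. Conversely, (b) implies that $t$ is bijective on $\phi_z(M(*H))$. If $\phi_zM=0$, this module is supported in $H$, so it vanishes. \qed

\begin{ex}\label{ex1}
On $\C^2$ let $M=\OO(*Y)e^{1/(t-z^2)}$, where $Y:t=z^2$. The line $T:z=0$ is transversal to $Y$, hence non-characteristic for $M$. We have $M(*H)/M=i_{H+}(\OO_H(*0)e^{-1/z^2})$. This module has $T_0^*\C^2$ in its characteristic variety, and its $\phi_z$ is zero. So (d) holds, and therefore (i), although $T$ is characteristic for $M(*H)$. In particular, regularity cannot be dropped from Theorem \ref{thm3}.
\end{ex}

\begin{ex}
For irregular modules, transversality to a Whitney stratification adapted to $M$ and $H$ is not enough. Let $M$ be generated by $m$, with the relations $(\partial_z^2-\partial_t)m=(2t\partial_z+z)m=0$ of the heat kernel $t^{-1/2}e^{-z^2/4t}$. Then $(2\theta+z\partial_z+1)m=0$, so $CV(M)\subset T^*_XX\cup T^*_HX$. Where $z\ne0$ we have $m\in V^1\D_X\cdot m$. Hence $Gr_V^\alpha M$ is supported at the origin, and $i_T^*Gr_V^\alpha M=0$. But the class of $m$ in $M_T$ is nonzero and is killed by $2\theta+1$, so $Gr_V^{1/2}M_T\ne0$.
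\end{ex}

\section{Proof of Theorem \ref{thm3}}

We need three known facts about a regular holonomic module $K$ and a coordinate $u$.
\begin{itemize}
\item[(R1)] The support of $\phi_uK$ is the set of points of $\{u=0\}$ at which $du\in CV(K)$, see \cite{Ms1}, Theorem 3.4.
\item[(R2)] The cycle $CC(\psi_uK)$ is the limit of the cycles $CC(K|_{u=c})$ as $c\to0$, see \cite{Gin}, Theorem 5.5, and \cite{Sa1}.
\item[(R3)] Let $T_Y^*X$ be a component of $CV(K)$ with $u|_Y\ne0$. Then every limit over $\{u=0\}$ of covectors $\omega_\nu+\lambda_\nu du$, with $\omega_\nu\in T_Y^*X$ and $\lambda_\nu\in\C$, lies in $CV(K[1/u])$, see \cite{BMM}, Th\'eor\`eme 3.4.2.
\end{itemize}

\begin{lem}\label{lemiter}
Let $M$ be regular holonomic and $T:z=0$. Assume that $dz\notin CV(M(*H))$ at all points of $T\cap H$ other than $a$. Then $CC(\psi_z\psi_tM)=CC(\psi_t\psi_zM)$ near $a$.
\end{lem}

\begin{proof}
Write locally $X=X_0\times\C^2$ with $X_0=T\cap H$, and $CC(M)=\sum m_jT^*_{Y_j}X$. Keep only those $j$ for which $(t,z)$ has generic rank two on $Y_j$. Let $W_j\subset T^*X_0\times\C^2$ be the relative conormal space of $(t,z)|_{Y_j}$, that is, the closure of the image of $T^*_{Y_j}X$. Then $W=\sum m_jW_j$ is a cycle of dimension $n$. When the fiber $\{t=b,z=c\}$ is non-characteristic for $M$, the restriction of $M$ to it has cycle $W_{b,c}=W\cdot\{t=b,z=c\}$.

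For small $c\ne0$ the hypersurface $z=c$ is non-characteristic for $M$ and $M(*H)$, so restriction to it commutes with $\psi_t$. Using (R2) twice, we get
$$CC(\psi_z\psi_tM)=\lim_{c\to0}\lim_{b\to0}W_{b,c}.$$
Likewise $CC(\psi_t\psi_zM)$ is the limit in the other order. By the continuity of proper intersections, it is enough to show that $W\cap\{t=z=0\}$ has dimension at most $n-2$.

The part lying over $a$ is contained in $T_a^*X_0$, which has this dimension. A point of $W_j$ over $a'\in X_0\setminus\{a\}$ is the limit of a sequence $\omega_\nu+\lambda_\nu dt+\mu_\nu dz$ with $\omega_\nu\in T^*_{Y_j}X$. If $\mu_\nu$ were unbounded, division by $\mu_\nu$ and (R3) would give $dz\in CV(M(*H))$ at $a'$. So $\mu_\nu$ is bounded. By (R3) again, our point lies in the image of $CV(M(*H))|_{X_0}$ in $T^*X_0$. This image is isotropic, hence of dimension at most $n-2$.
\end{proof}

\subsection{The case of a hypersurface}\label{shyp}
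Let $T:z=0$ and $P=\phi_z(M(*H))$. By (R1) we must show that $P=0$. Suppose not; the support $Y$ of $P$ lies in $T\cap H$.

We first reduce to the case where $Y$ is a point. Choose a Whitney stratification adapted to $H$, $T$, $Y$, to the modules $M$ and $M_T$, and to their localizations along $H$, $T$ and $H\cup T$. Take a point $a$ in a stratum which is open in $Y$, and a normal slice $X'$ to this stratum at $a$. Near $a$, the slice is non-characteristic for all these modules. By Theorem \ref{thm1}, restriction to $X'$ commutes with the formation of $\phi_zM$, $\phi_tM$, $\phi_tM_T$ and $P$. After replacing $X$ by $X'$, the hypotheses therefore still hold, and $\supp P=\{a\}$.

We have $\phi_zM=0$ and $\psi_zM=M_T$. Regard $P$ as a module on $T\cap H$. The formulas \eqref{eqK} give
\begin{align*}
[P]&=[\phi_z\bL i_H^*M]=[\psi_z\bL i_H^*M]-[\bL i_{T\cap H}^*M]\\
&=\big([\psi_z\psi_tM]-[\psi_t\psi_zM]\big)-\big([\psi_z\phi_tM]-[\phi_tM_T]\big).
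\end{align*}
The first difference has zero characteristic cycle by Lemma \ref{lemiter}. The second has an effective cycle, because $\phi_tM_T\simeq i_T^*\phi_tM$ is a quotient of $\psi_z\phi_tM$ by \ref{sV}. So $CC(P)\le0$, a contradiction.

\subsection{The general case}
For a hypersurface $T$ and a holonomic module $M$, Lemma \ref{lema} gives surjections $M_T/V^\beta M_T\to i_T^*(M/V^\beta M)$. Taking generalized eigenspaces of $\theta$ as in \eqref{eqsplit}, we get a surjection
\begin{equation}\label{eqsurj}
\phi_ti_T^*M\to i_T^*\phi_tM .
\end{equation}
By composition there is such a surjection, locally, in any codimension.

We argue by induction on the codimension of $T$. Let $a\in T\cap H$, let $T'$ be any germ at $a$ of a smooth hypersurface containing $T$, and put $M'=i_{T'}^*M$. We have surjections
$$\phi_ti_T^*M\to i_T^*\phi_tM'\to i_T^*\phi_tM .$$
The two ends are isomorphic holonomic modules, so both maps are bijective. By induction, $T$ is non-characteristic for $M'(*H)$ in $T'$. Theorem \ref{thmlog} then shows that $T\cap H$ is non-characteristic for $\phi_tM'$. Hence $i_T^*$ is exact on the subquotients of $\phi_tM'$, and it kills none of those which are nonzero at $a$. Apply this to the kernel of $\phi_tM'\to i_{T'}^*\phi_tM$. It follows that this map is bijective near $a$. By \ref{shyp}, $T'$ is non-characteristic for $M(*H)$ at $a$. Every nonzero covector conormal to $T$ at $a$ is conormal to some $T'$, so the proof is complete. \qed

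\section{Generalization of Theorem \ref{thm1}}

\subsection{Microcharacteristic cycles}
For a rational number $\rho>0$, put
$$L_\lambda\D_X=\textstyle\sum_{i-\rho j\le\lambda}F_i\D_X\cap V^j\D_X .$$
After rescaling the indices, this is a $\Z$-filtration with noetherian Rees ring. Its graded ring is $\OO_H[t,\xi,\tau]$, where $t,\xi,\tau$ have weights $-\rho$, $1$, $1+\rho$. We write $CV^\rho(M)$ and $CC^\rho(M)$ for the corresponding variety and cycle.

We recall the following from \cite{La}, \cite{LM1}. If $M$ is holonomic, then $CV^\rho(M)$ is Lagrangian. The number $\rho$ is \emph{critical} for $M$ at $a$ if there is no neighborhood of $a$ over which $\eta=t\tau$ vanishes identically on $CV^\rho(M)$. This amounts to saying that $CV^\rho(M)$ is not homogeneous for $F$ and $V$ separately. Locally there are finitely many critical numbers. On a curve they are the inverses of the nonzero slopes of the Newton polygon.

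\begin{thm}\label{thm4}
Let $M$ be holonomic, and let $T$ be transversal to $H$ and non-characteristic for $M$ and $M(*H)$. Then, for every $\rho$, the cycle $CC^\rho(i_T^*M)$ is obtained by intersecting $CC^\rho(M)$ with the equations of $T$ and forgetting their dual variables. Moreover, $M$ and $i_T^*M$ have the same critical numbers at every point of $T\cap H$.
\end{thm}

\begin{proof}
We may again assume that $T:z=0$. Let $m_1,\dots,m_r$ generate $V^0M$ over $A$, and filter $M$ by the $\sum_jL_\lambda\D_X\cdot m_j$. In Lemma \ref{lemmonic} we have $P_i\in L_i\D'$, because $F_iA\subset L_i\D_X$. Division by these operators shows that our filtration is also good over $\D'$. So the projection forgetting $\zeta$ is finite on $CV^\rho(M)$, and it sends $CC^\rho(M)$ to the cycle of $M$ as a $\D'$-module. A Lagrangian contained in $\{z=0\}$ is invariant under translation in $\zeta$, so no component of $CV^\rho(M)$ lies in $\{z=0\}$. The first assertion follows from Lemma \ref{lemcut}, applied to the central element $z\in\D'$.

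In particular, a number which is critical for $M_T$ is critical for $M$. Conversely, suppose that $\rho$ is critical for $M$ at $a$. Let $\Lambda$ be the union of the components of $CV^\rho(M)$ on which $\eta\not\equiv0$. We must find points of $\Lambda$ with $z=0$ and $\eta\ne0$ over every neighborhood of $a$.

Use $(x,\xi,\eta,t)$ as coordinates where $t\neq0$. Let $\bar\Lambda$ be the closure of $\Lambda\cap\{t\ne0\}$ when $t$ ranges over $\mathbb P^1$; it is analytic, since the equations are polynomial in $t$. Its projection $\Lambda'$ to the $(x,\xi,\eta)$-space is a closed conic analytic set, and so it contains $(a,0,0)$. Contracting the symplectic form with the Euler field of our weights gives $\xi\,dx+\tau\,dt+\rho\,d\eta=0$ on $\Lambda$, that is,
$$\frac{dt}{t}=-\frac{\xi\,dx+\rho\,d\eta}{\eta}.$$
This shows that $\bar\Lambda\to\Lambda'$ is generically finite on each component, so $\Lambda'$ has pure dimension $n$. It also shows that $t\ne0,\infty$ at every point of $\bar\Lambda$ with $\eta\ne0$, because $dt/t$ has no pole along an arc through such a point. So every point of $\Lambda'$ with $\eta\ne0$ comes from $\Lambda$.

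For $P\in F_kA$, the class of $P$ in $\gr^L_k\D_X$ is its logarithmic symbol of order $k$, restricted to $H$ and evaluated at $\eta=t\tau$. Applying this to the annihilators of the $m_j$ gives $\Lambda'\subset CV^{\log}(V^0M)|_H$. By Theorem \ref{thmlog}, the product of $\Lambda'\cap\{z=\eta=0\}$ with the $\tau$-line is therefore contained in
$$\big(CV(M)\cup CV(M(*H))\big)\cap\{z=0\}.$$
This set has dimension at most $n-1$, since $T$ is non-characteristic. Hence $\Lambda'\cap\{z=\eta=0\}$ has dimension at most $n-2$. But $\Lambda'\cap\{z=0\}$ has dimension at least $n-1$ at $(a,0,0)$. This gives the required points.
\end{proof}

\subsection{Proof of Corollary \ref{cor1}}
The variety $CV(E)$ is the microsupport of $Sol(E)$, see \cite{KS}, Theorem 11.3.3. So it is contained in $T^*_XX\cup T^*_HX$, and every curve $T$ transversal to $H$ is non-characteristic for $E=E(*H)$. Let $\rho$ be non-critical at $a\in T\cap H$. Then $t\tau=0$ on $CV^\rho(E)$ near $a$. As in the preceding proof, $CV^\rho(E)$ maps into $CV^{\log}(V^0E)|_H$, so Theorem \ref{thmlog} gives $\xi=0$ on it. Thus near $a$
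$$CC^\rho(E)=p_\rho[\xi=\tau=0]+q_\rho[\xi=t=0],$$
where $p_\rho$ and $q_\rho$ are generic multiplicities and do not depend on $a$. By Theorem \ref{thm4}, $CC^\rho(i_T^*E)=p_\rho[\tau=0]+q_\rho[t=0]$. On a curve, the multiplicity of $[\tau=0]$ is the rank of the formal part with slopes $<1/\rho$. These ranks, for all but finitely many $\rho$, determine the Newton polygon. \qed

\begin{rk}
It is asked in \cite{DMST}, after Corollary 1.4, whether the spectrum is constant along the strata of a stratification satisfying only the $a_f$-condition. It is not. On $\C^5$ take
$$f=xu^2+yv^2+z^2(u+v)^2,\qquad\delta=(x+z^2)(y+z^2)-z^4 .$$
Stratify $\{f=0\}$ by the closed sets $\Sigma=\{u=v=0\}$, $\Delta=\Sigma\cap\{\delta=0\}$, and the $z$-axis $S\subset\Delta$. In suitable local coordinates, $f$ is $u^2+v^2$ along $\Sigma\setminus\Delta$ and $u^2+\delta v^2$ along $\Delta\setminus\{0\}$. So the conditions $(a)$ and $a_f$ hold away from the origin. At the origin they follow from $|f_z|\le4|z|(|f_x|+|f_y|)$, and from $\max(|x+z^2|,|y+z^2|)\ge|z|^2$ on $\Delta$. Along $S\setminus\{0\}$ the reduced Milnor cohomology has rank one and monodromy $-1$. At the origin, by \cite{DMST}, Corollary 1.3, the spectrum is computed from $xu^2+yv^2$, which has rank one and monodromy $+1$.
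\end{rk}

\begin{rk}
The last question in \cite{DMST} is whether the multiplier ideals of a reduced subvariety $D$ restrict to those of the subscheme $D\cap T$ when $T$ is transversal to a Whitney stratification of $D$. This also fails. In $\C^4$ let $D$ be the union of the smooth surfaces $\{y=w=0\}$, $\{x=w=0\}$ and $\{x=y,\ w=zx\}$. The $z$-axis and its complement form a Whitney stratification, and $T:z=0$ is transversal to it. The ideal $I$ of $D$ contains
$$J=\big(w(x-y),\ y(w-zx),\ w(w-zx),\ xy(x-y)\big).$$
Blow up the $z$-axis; the discrepancy is $2$. In the chart $y=xy'$, $w=xw'$, the ideal $J$ becomes $x^2\big(w'-zy',\ zy'(1-y'),\ xy'(1-y')\big)$, which is locally monomial. The $y$-chart is symmetric, and at the remaining points $J$ becomes $(w^2)$. Testing monomial valuations shows that the log canonical threshold of $J$, and so that of $I$, is at least $3/2$. On the other hand, $I\subset(x,y,w)^2$ gives $I\OO_T\subset(wx,wy,w^2,xy(x-y))$. The weights $(1,1,2)$ show that the threshold of $I\OO_T$ is at most $4/3$.
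\end{rk}

For irregular modules and $T$ of codimension at least two, Theorems \ref{thm1} and \ref{thm2} give only sufficient conditions for (i). We do not know an exact criterion in that case.

\end{document}
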